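# Ultracold nonreactive molecules in an optical lattice: chaotic complexes and coherent many-body dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonreactive molecules in an optical lattice obey a multichannel Hubbard model, which has been predicted to become an incoherent single-channel model, with interaction $U=-i\gamma$, as the lattice is deepened. We show that for tunneling dynamics the deep-lattice limit is instead coherent. We prove that local observables depend on the channels only through a single lineshape function, with an error bound independent of the system size and of the number of channels. The incoherent model follows for times short compared with the Heisenberg time $t_H$ of the collision complexes. When the tunneling $J$ is slow, $Jt_H\ll1$, the dynamics is that of a single-channel Hubbard model with a *real* interaction, whose distribution is exactly Cauchy. We also prove that the gas then survives beyond the Zeno time $\gamma/J^2$, by which the incoherent model has converted a finite fraction of it into complexes.

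---

*Introduction.* Two ultracold nonreactive molecules (NRMs) can enter a dense, chaotic set of collision complexes [1]. Doçaj, Wall, Mukherjee, and Hazzard [2] showed that these complexes turn the Hubbard $U$ into a set of interaction channels. From numerical single-site spectra they found a crossover with lattice depth, ending in a "universal dissipative limit" with one imaginary interaction. If this limit governed tunneling dynamics, a deep lattice of NRMs would decay on the same Zeno time scale as a lattice of reactive molecules [3].

Later work derived the multichannel model microscopically and refined its parameters [4]. Its ground states have been computed for channels of positive energy [5]. Two-body studies have examined the lifetimes of complexes in free space [6], and the statistics of one state coupled to a random-matrix background are well understood [7]. To our knowledge, no controlled result says when the many-body dynamics reduces to a single channel, or which single channel is correct.

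In this Letter we answer both questions for the model of Ref. [2]. The relevant comparison is between the duration of the experiment and the Heisenberg time $t_H=2\pi\rho_b$, where $\rho_b$ is the density of complexes ($\hbar=1$). Deepening the lattice lengthens the tunneling time exponentially and leaves $t_H$ fixed. It therefore leads away from the dissipative regime.

Existing general theorems do not cover this problem. Error bounds for open systems [8,9] assume linear coupling to a Gaussian bath, whereas here a pair can move directly from the channels of one site to those of the next. The bounds of Ref. [8] also involve the absolute value of the change in the bath correlation function, which discards the cancellations we need. Prethermalization theorems [10] assume an equally spaced or gapped unperturbed spectrum. Here the channel energies have both signs, so creating two complexes can cost arbitrarily little energy.

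*Formalism.* Two NRMs on one site, a doublon, have eigenstates $|\alpha\rangle$ with interaction energies $U_\alpha$. Let $U$ be the corresponding operator on the doublon space $\mathfrak h$. Tunneling creates the state $|\phi\rangle=\sum_\alpha O_\alpha|\alpha\rangle$, in which both molecules occupy the trap ground state. We define

$$
K(t)=\langle\phi|e^{-iUt}|\phi\rangle,\qquad G(z)=\langle\phi|(z-U)^{-1}|\phi\rangle,\qquad m_n=\langle\phi|U^{-n}|\phi\rangle ,
$$

and the lineshape function, in the sense of Kubo [11],

$$
g(t)=\int_0^t\!ds\int_0^s\!dr\,K(r)=\sum_\alpha |O_\alpha|^2\,\frac{1-iU_\alpha t-e^{-iU_\alpha t}}{U_\alpha^2}. \tag{1}
$$

Theorems 1 and 2 below are deterministic and assume no model of the collision. To evaluate them we use the ensemble of Ref. [2], neglecting band mixing as its dissipative limit does:

$$
G(z)=\frac1{z-\Sigma(z)},\qquad \Sigma(z)=\sum_b\frac{W_b^2}{z-\nu_b}. \tag{2}
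$$

The $\nu_b$ are bulk levels of the Gaussian orthogonal ensemble (GOE) with density $\rho_b$. The $W_b$ are independent centered Gaussians with variance $\gamma/\pi\rho_b$. The couplings of Ref. [2] give

$$
\gamma=4\pi^{-3/2}\,\Gamma(3/4)^2\,\omega R_{\rm vdW}/l_{\rm ho}\approx1.08\,\omega R_{\rm vdW}/l_{\rm ho},
$$

where $\omega$, $l_{\rm ho}$, and $R_{\rm vdW}$ are the trap frequency, oscillator length, and van der Waals length.

We assume $\gamma t_H\ge1$, which covers the intermediate and dissipative regimes of Ref. [2]. A bound holds *typically* if, for each $p>0$, it holds with probability at least $1-p$. Its constants may depend on $p$, but not on $J$, $\gamma$, $\rho_b$, $t$, or the system size. All derivations are in the Supplemental Material.

*Spectrum of two NRMs in a lattice site.* The ensemble average of $G$ is exactly $1/(z+i\gamma)$. It corresponds to $K_\gamma(t)=e^{-\gamma|t|}$ and $g_\gamma(t)=(\gamma t-1+e^{-\gamma t})/\gamma^2$. A given molecule has only one spectrum, however. For that spectrum, typically,

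$$
\max_{s\le t}|g(s)-g_\gamma(s)|\le C\,\frac t\gamma\sqrt{\frac t{t_H}} . \tag{3}
$$

Equation (1) also gives $|g(t)+im_1t|\le2m_2$ at all times. Thus $\mathrm{Re}\,g$ saturates, and the long-time behavior is that of one real channel with energy $U_{\rm eff}=1/m_1=\Sigma(0)$.

Known results on chaotic scattering [12,13] give the exact joint law of these two parameters:

$$
P(U_{\rm eff})=\frac{\gamma/\pi}{U_{\rm eff}^2+\gamma^2},\qquad
m_2=\frac1{U_{\rm eff}^2}+\Big(1+\frac{\gamma^2}{U_{\rm eff}^2}\Big)\frac{t_H}{2\gamma X}. \tag{4}
$$

Here $X$ is a $\chi^2$ variable with three degrees of freedom, independent of $U_{\rm eff}$. In particular, typically $m_2\le Ct_H/\gamma$.

*Full lattice model.* On $N$ sites of a $d$-dimensional cubic lattice, the bosonic model of Ref. [2] is

$$
H=-J\sum_{\langle ij\rangle}(c_i^\dagger c_j+{\rm H.c.})+\sum_iU_i,\qquad c=b+\sqrt2\,|1\rangle\langle\phi|,\qquad b=|0\rangle\langle1| . \tag{5}
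$$

We omit the trap energy, which is proportional to the conserved particle number.

Let $\mathcal A$ be the algebra generated by the $b_i$ and $b_i^\dagger$. It contains the densities, the coherences $b_i^\dagger b_j$, and the projector $D_i$ onto a doublon at site $i$. The initial state is any state without doublons, such as a Mott insulator, a density wave, or a hard-core superfluid.

**Theorem 1.** *Consider two models (5) with the same $J$ and the same initial state, and with lineshape functions $g$ and $g'$. Put $\varepsilon=J^2\max_{s\le t}|g(s)-g'(s)|$. Every local observable $A\in\mathcal A$ with $\|A\|\le1$ satisfies*

$$
|\langle A(t)\rangle-\langle A(t)\rangle'|\le C\,\varepsilon\,(1+Jt)^4\,[\,1+Jt+\ln(1+1/\varepsilon)\,]^d . \tag{6}
$$

*The constant $C$ depends only on $d$ and the support of $A$.*

An error linear in $\varepsilon$ is unavoidable. On two sites, the amplitude to remain in $|1,1\rangle$ is $1-4J^2g(t)+O(J^4t^4)$.

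Let $t_Z=\gamma/J^2$ be the Zeno time. Theorem 1 gives two single-channel reductions.

(i) *Dissipative.* Taking $g'=g_\gamma$, Eq. (3) gives typically

$$
\varepsilon\le C\,(t/t_Z)\sqrt{t/t_H}. \tag{7}
$$

The comparison model is a Lindblad equation with jump operators $\sqrt{2\gamma}\,|\mathrm X\rangle\langle2|$. The inert state $|\mathrm X\rangle$ is a complex, which stays on its site and blocks it. This proves a many-body form of the dissipative limit of Ref. [2] for $t\ll t_H$. For example, at fixed $J/\gamma$ and $Jt$ the error vanishes as $(\gamma t_H)^{-1/2}$, up to logarithms.

(ii) *Coherent.* Take the single-channel model with $U=U_{\rm eff}$. Since $m_1^2\le m_2$, at all times

$$
\varepsilon\le4J^2m_2,\qquad\text{so typically}\qquad \varepsilon\le C\,t_H/t_Z . \tag{8}
$$

For $t\gg1/\gamma$, the interaction term $J^2|g|$ is of order $t/t_Z$. Relative to it, the errors (7) and (8) are $\sqrt{t/t_H}$ and $t_H/t$. The two descriptions therefore exchange roles at $t\sim t_H$. If $Jt_H\ll1$, this happens before the molecules have tunneled once. The gas then follows a Hubbard model with the real interaction of Eq. (4), however many channels share the weight of $|\phi\rangle$.

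The powers of $Jt$ in Eq. (6) keep it from reaching $t\sim t_Z$. For such times we bound the doublon density $n_D=N^{-1}\sum_i\langle D_i\rangle$, which includes all complexes.

**Theorem 2.** *Suppose that $J\le\Delta\le\min_\alpha|U_\alpha|$ and $\Delta\sup_E|G(E+i\Delta)|\le\zeta\le1$. Put $\kappa=J/\Delta$ and $a=\kappa\sqrt\zeta$. For every integer $k\ge1$ there is a constant $C$, depending only on $d$ and $k$, such that*

$$
\sqrt{n_D(t)}\le C\,a\,[\,1+(a+\kappa^k)Jt\,]\;e^{Ca\zeta Jt}. \tag{9}
$$

In the ensemble (2) we may typically take $\Delta=c/t_H$ and $\zeta=\min(1,C\lambda/\gamma t_H)$, where $\lambda=\ln(2+\gamma t_H)$. Fix any $\delta>0$ and suppose $Jt_H\le c\,(\gamma t_H)^{-\delta}$. Choosing $k\ge1+1/(2\delta)$ makes $\kappa^k\le Ca$. Hence, typically,

$$
n_D(t)\le C\left[\lambda\frac{t_H}{t_Z}+\Big(\lambda Jt_H\frac t{t_Z}\Big)^2\right]\exp\!\left(\frac{C\lambda^{3/2}}{\sqrt{\gamma t_H}}\,\frac t{t_Z}\right). \tag{10}
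$$

At any fixed multiple of the Zeno time, the right side vanishes as $Jt_H\to0$. Up to logarithms, the lifetime exceeds $t_Z$ by at least the factor $\min\{1/Jt_H,\sqrt{\gamma t_H}\}$.

The dissipative model behaves differently. Starting from a unit-filled Mott state with $J\ll\gamma$, it reaches $n_D>1/(8d+4)$ by the time $t_Z$ (Sec. S5). It therefore fails by an amount of order one, even when $\gamma t_H\gg1$.

Every sufficiently deep lattice satisfies the condition for Eq. (10). With depth $V_0$ and recoil energy $E_R$, one has $\gamma\propto V_0^{3/4}$ and $J\approx(4/\sqrt\pi)E_R(V_0/E_R)^{3/4}e^{-2\sqrt{V_0/E_R}}$.

Reference [2] illustrates its dissipative limit with RbCs at $\omega=2\pi\times15$ kHz and $t_H=50$ ms. In a 1064 nm lattice this means $V_0\approx88E_R$ and $Jt_H\approx10^{-4}$. The later estimate $t_H\approx0.25$ ms [14] gives $Jt_H\lesssim0.1$ for all $J\lesssim2\pi\times60$ Hz. These numbers indicate the regime only, since we have not optimized the constants in the theorems.

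*Lattice modulation spectroscopy.* The modulation spectrum of Ref. [2] is $\mathcal I(\omega_{\rm mod})=G(\omega_{\rm mod}+i0^+)$. It determines $g(t)$ through Eq. (1), and it gives $U_{\rm eff}=-1/\mathcal I(0)$.

An experiment of duration $t$ samples this spectrum with resolution $1/t$. At a resolution coarser than $1/\rho_b$ the spectrum looks Lorentzian. Slow tunneling resolves it into separate lines, and typically none of them lies within $J$ of zero. A smooth measured spectrum is thus compatible with coherent many-body dynamics.

*Conclusion.* We have derived the single-channel limits of the multichannel Hubbard model, with error bounds that hold in the thermodynamic limit. The incoherent model describes times shorter than $t_H$. Tunneling in a deep lattice is governed by one real interaction, equally likely to be repulsive or attractive, with median magnitude $\gamma$.

The results inherit the assumptions of Eq. (5), which omits triple occupancy, dipolar interactions, and tunneling of complexes. It also omits the destruction of complexes by trap light [15], so our conclusions concern traps in which that process is negligible. The regime $t>t_H\gg1/J$ remains open.

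---

# Supplemental Material

The positive constants $C$ and $c$ may change from line to line.

## S1. Statistics of the on-site problem

**Averages.** The sum in Eq. (2) is taken with a symmetric cutoff that is sent to infinity. The GOE form factor is at most one [16], so

$$
\mathrm{Var}\sum_bf(\nu_b)\le\rho_b\int|f|^2 .
$$

Also $\mathrm{Var}\,W_b^2=2(\gamma/\pi\rho_b)^2$. For $z=E+i\eta$ with $\eta>0$, these give

$$
\mathbb E\,\Sigma=-i\gamma,\qquad \mathbb E|\Sigma+i\gamma|^2\le3\Big(\frac{\gamma}{\pi\rho_b}\Big)^2\frac{\pi\rho_b}{\eta}=\frac{6\gamma^2}{\eta t_H}. \tag{S1}
$$

Let $\Phi$ be bounded and analytic in the lower half plane. Then $\mathbb E\,\Phi(\Sigma(z))$ is analytic in $z$ and, by stationarity, independent of $E$. It is therefore constant. Letting $\eta\to\infty$ in Eq. (S1) gives the standard identity (cf. Ref. [12])

$$
\mathbb E\,\Phi(\Sigma(z))=\Phi(-i\gamma). \tag{S2}
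$$

In particular, $\mathbb E\,G(z)=1/(z+i\gamma)\equiv\bar G(z)$.

**Derivation of Eq. (4).** Take $\Phi(\Sigma)=e^{-iq\Sigma}$ with $q>0$, and let $z\to0$. This gives $\mathbb E\,e^{-iq\Sigma(0)}=e^{-q\gamma}$, which is the Cauchy law.

Define $S=(\Sigma+i\gamma)/(\Sigma-i\gamma)$. Up to a sign this is a one-channel scattering matrix, and it is ideally coupled because $\mathbb ES=0$. On the real axis $S=e^{i\vartheta}$ and $\Sigma=\gamma\cot(\vartheta/2)$. For the GOE, the delay $\tau=\partial_E\vartheta$ is independent of $\vartheta$, and $t_H/\tau$ is $\chi^2$ with three degrees of freedom [13]. Equation (4) now follows from

$$
m_2=-\partial_EG(0)=\frac{1-\partial_E\Sigma(0)}{\Sigma(0)^2},\qquad \partial_E\Sigma=-\frac{\gamma^2+\Sigma^2}{2\gamma}\,\tau .
$$

**Derivation of Eq. (3).** Put $\eta=1/t$, $z=E+i\eta$, $f(E)=-\mathrm{Im}\,G(z)$, and $\bar f=\mathbb Ef\le1/\gamma$.

At fixed $z$, $f$ is a positive harmonic function of $S$ in the unit disc, equal to $\bar f$ at $S=0$. Harnack's inequality gives $f\ge\bar f\,(1-2|S|)$. Moreover $|S|\le|\Sigma+i\gamma|/\gamma$. Hence

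$$
\mathbb E|f-\bar f|=2\,\mathbb E(\bar f-f)_+\le\frac4\gamma\sqrt{6t/t_H}. \tag{S3}
$$

For $s\ge0$ we have $K(s)=\pi^{-1}\int f(E)e^{-izs}dE$. Integrating twice,

$$
g(s)=is\,G(2i\eta)^*+\frac1\pi\int f(E)\,\frac{1-e^{-izs}}{z^2}\,dE .
$$

The same formula with $\bar G$ and $\bar f$ gives $g_\gamma$. For $s\le t$, the two integrals differ by at most $C\int|f-\bar f|/|z|^2\,dE$. By Eq. (S3), its mean is at most $C(t/\gamma)\sqrt{t/t_H}$, and Markov's inequality gives the typical bound.

For the first term use $G-\bar G=G\bar G\,(\Sigma+i\gamma)$. If $t\le ct_H$, then by Eq. (S1) typically $|\Sigma+i\gamma|\le C\gamma\sqrt{t/t_H}\le\gamma/2$ at the point $2i\eta$. There $|G-\bar G|\le(C/\gamma)\sqrt{t/t_H}$, which proves Eq. (3) in this range.

If $t>ct_H$, Eq. (3) follows from $|g(s)|\le|m_1|s+2m_2$, $|g_\gamma(s)|\le s/\gamma$, and Eq. (4).

**The parameters $\Delta$ and $\zeta$.** Use units with $t_H=1$, so that $\gamma\ge1$. Then $\Sigma=\gamma\sigma$, where the law of $\sigma$ contains no parameters.

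Almost surely $\sigma$ is analytic and nonzero at the origin. So $|\sigma(E)|>|E|$ on a random interval $|E|<e_0$. Each $U_\alpha$ solves $\sigma(E)=E/\gamma$ and must lie outside this interval. Typically, therefore, we may take $\Delta=c$.

To bound $G(E+i\Delta)$, cover the real line by unit intervals centered on the integers $n$.

*Far intervals.* Equation (S1) and the mean-value inequality for analytic functions give $\mathbb E\sup|\sigma(E+i\Delta)|^2\le C$ on each interval. The probability that $|\Sigma|>|n|/4$ somewhere on interval $n$ is thus at most $C\gamma^2/n^2$. The sum over $|n|>C_1\gamma^2$ is small for large $C_1$. Outside this event, $|G|\le4/|n|\le C/\gamma$ on all these intervals.

*Near intervals.* Consider the levels with $|\nu_b-n|<M$. The probability that there are fewer than half the mean number is at most $Ce^{-cM^2}$ [17]. Together with the Chernoff bound for a $\chi^2$ variable, this shows that their couplings obey $\sum W_b^2\ge c\gamma M$, except with probability $Ce^{-cM}$. On interval $n$ we then have $|\mathrm{Im}\,\Sigma|\ge c\gamma/M$, so $|G|\le CM/\gamma$. Take $M=C_2\lambda$ and use a union bound over $|n|\le C_1\gamma^2$.

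Typically, then, $\sup_E|G(E+i\Delta)|\le C\lambda/\gamma$. The bound $|G|\le1/\Delta$ always holds. This gives the value of $\zeta$ used in Eq. (10).

## S2. Equation of motion for a doublon

In Secs. S2–S4 we take $\mathfrak h$ finite dimensional and $\|\phi\|\le1$. The general case follows by approximation, because on a finite lattice $\langle A(t)\rangle$ depends continuously on $K$ (Sec. S5). For Theorem 1, approximate the spectral measure of $\phi$ weakly. For Theorem 2, drop distant channels, which changes $G(E+i\Delta)$ by a uniformly small amount. By linearity we may take the initial state $\psi_0$ to be pure.

Let $H^{(i)}$ be $H$ with site $i$ and its bonds deleted. For an operator $Q_i$ attached to site $i$, write $\nabla Q_i=Q_iH-H^{(i)}Q_i$. Equation (5) gives

$$
\nabla D_i=U_iD_i+|\phi\rangle_iL_i,\qquad L_i=-\sqrt2J\,\langle1|_i\sum_{j\sim i}c_j,\qquad\|L_i\|\le CJ . \tag{S4}
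$$

For a solution $\psi(s)$ of the Schrödinger equation, define

$$
F_i(s)=e^{iH^{(i)}s}L_i\psi(s),\qquad y_i(s)=e^{iH^{(i)}s}\langle\phi|_i\psi(s).
$$

Integrating Eq. (S4) from $s_0$,

$$
y_i(s)=\langle\phi|_ie^{-iU_i(s-s_0)}e^{iH^{(i)}s_0}D_i\psi(s_0)-i\int_{s_0}^sK(s-r)F_i(r)\,dr . \tag{S5}
$$

Next introduce the space $\mathcal T=\bigoplus_iD_i\mathcal H$ of states with one marked doublon, and the map $D\psi=(D_i\psi)_i$. On $\mathcal T$, $U$ denotes $\bigoplus_iU_i$. Split $|\phi\rangle_iL_i=\beta_i+\sum_{j\sim i}\Theta_{ij}$, where

$$
\beta_i=-\sqrt2J\sum_{j\sim i}|\phi,0\rangle\langle1,1|_{ij},\qquad\Theta_{ij}=-2J\,|\phi,1\rangle\langle1,\phi|_{ij}.
$$

The matrix $\Theta$ is Hermitian on $\mathcal T$, and so is $\mathsf H=U+\bigoplus_iH^{(i)}+\Theta$. Equation (S4) becomes $DH=\mathsf HD+\beta$. For any map $\Xi:\mathcal H\to\mathcal T$,

$$
\frac d{dt}\|\Xi\psi\|^2=2\,\mathrm{Im}\langle\Xi\psi,R\psi\rangle,\qquad R=\Xi H-\mathsf H\,\Xi . \tag{S6}
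$$

Define $\mathcal E(\psi)^2=\sum_i\|U_i\psi\|^2$.

**Lemma.** *For $\|\psi\|\le1$, $\ \mathcal E(e^{-iHs}\psi)\le\mathcal E(\psi)+CJ\sqrt N\,(1+J|s|)$.*

*Proof.* Choose $\Xi_i=\nabla D_i$. Then $R_i=|\phi\rangle_i\nabla L_i-(\Theta\Xi)_i$.

The on-site terms of $H$ contribute $(\Theta UD)_i$ to $|\phi\rangle_i\nabla L_i$. The hopping terms contribute a bounded number of operators of norm $O(J^2)$. Also $(\Theta\Xi)_i=(\Theta UD)_i+O(J^2)$. Hence $\|R_i\|\le CJ^2$.

By Eq. (S6), $\|\Xi\psi\|$ changes at a rate of at most $CJ^2\sqrt N$. It differs from $\mathcal E$ by at most $CJ\sqrt N$. ∎

The same calculation shows that

$$
\|\dot F_i\|=\|(\nabla L_i)\psi\|\le CJ\Big(J+\sum_{j\sim i}\|U_j\psi\|\Big). \tag{S7}
$$

## S3. Proof of Theorem 1

**Changing one site.** First let $H$ and $H'$ differ only in the channels of site $i$, with $\delta K=K-K'$. We drop the site index on $F$ and $y$. Define

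$$
\psi_+(s)=e^{-iHs}\psi_0,\qquad\psi_-(s)=e^{iH(t-s)}A\psi_+(t),
$$

with associated functions $F_\pm$ and $y_\pm$. Primes denote the same objects for $H'$.

On $D_i\mathcal H$, $A$ acts as $1_{\mathfrak h}\otimes A_D$. Put $\tilde A=e^{iH^{(i)}t}A_De^{-iH^{(i)}t}$. Integrating Eq. (S4) forward and then backward gives

$$
y_+(s)=-i\int_0^sK(s-r)F_+(r)\,dr,
$$

$$
y_-(s)=-i\int_0^tK(s-r)\tilde AF_+(r)\,dr+i\int_s^tK(s-r)F_-(r)\,dr .
$$

Let $P=1-D_i$. Since $PHP=PH'P$, any solutions $\psi$ and $\psi'$ of the two models satisfy

$$
\frac d{ds}\langle P\psi',P\psi\rangle=-i\langle F',y\rangle+i\langle y',F\rangle .
$$

Apply this to $\langle P\psi'_+,P\psi_-\rangle$ and $\langle P\psi'_-,P\psi_+\rangle$. At $s=0$ they equal $\langle A(t)\rangle$ and $\langle A(t)\rangle'$, respectively. At $s=t$ they coincide. Subtracting and inserting $y_\pm$ and $y'_\pm$ gives the exact identity

$$
\begin{aligned}
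\langle A(t)\rangle-\langle A(t)\rangle'=\int_0^t\!\!\int_0^t ds\,dr\;\delta K(s-r)\Big[&\langle F'_+(s),\tilde AF_+(r)\rangle-1_{s<r}\langle F'_+(s),F_-(r)\rangle\\&-1_{s>r}\langle F'_-(s),F_+(r)\rangle\Big].
\end{aligned} \tag{S8}
$$

**Two integrations by parts.** Let $\delta g=g-g'$ and $|||F|||=\max_s\|F\|+\int_0^t\|\dot F\|\,ds$. Define

$$
w(s)=\delta g(s)F(0)+\int_0^s\delta g(s-r)\dot F(r)\,dr .
$$

Then $w(0)=0$, $\|w\|\le\max|\delta g|\;|||F|||$, and $\dot w(s)=\int_0^s\delta K(s-r)F(r)\,dr$. Integrating by parts in $s$,

$$
\left|\int_0^t\!ds\int_0^s\!dr\,\delta K(s-r)\langle F'(s),F(r)\rangle\right|\le\max|\delta g|\;|||F'|||\;|||F||| . \tag{S9}
$$

The region $s<r$ obeys the same bound, because $K(-s)=K(s)^*$. Equation (S8) is a sum of four such triangular integrals.

**Changing all sites.** Now let $K$ and $K'$ be the two kernels in the theorem. Give site $i$ the doublon space $\mathfrak h\oplus\mathfrak h'$ and the vector $\sqrt{1-\theta_i}\,\phi\oplus\sqrt{\theta_i}\,\phi'$. Its kernel is $(1-\theta_i)K+\theta_iK'$.

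Divide Eq. (S8) by a small change in $\theta_i$ and take the limit. This shows that $\langle A(t)\rangle$ has continuous partial derivatives in the $\theta_i$. Along the path $\theta_i=\theta$, Eq. (S9) gives

$$
\Big|\frac{d\langle A(t)\rangle}{d\theta}\Big|\le C\max|\delta g|\sum_i\big(|||F_{i,+}|||^2+|||F_{i,-}|||^2\big).
$$

We have $\mathcal E(\psi_0)=0$. Since $A$ commutes with every $U_i$, it does not increase $\mathcal E$. The Lemma therefore gives $\mathcal E(\psi_\pm(s))\le CJ\sqrt N(1+Jt)$. By Eq. (S7), the sum above is at most $CNJ^2(1+Jt)^4$. Integrating over $\theta$,

$$
|\langle A(t)\rangle-\langle A(t)\rangle'|\le CN\varepsilon\,(1+Jt)^4 . \tag{S10}
$$

**Removing the volume.** The Lieb–Robinson bound holds for bounded hopping and arbitrary on-site Hamiltonians [18]. It implies that restricting $H$ to a box of radius $r$ around $A$ changes $A(t)$ by at most $Ce^{CJt-cr}$ in norm. The constants do not depend on $U$.

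The reduced initial state on the box is a mixture of doublon-free states. Apply Eq. (S10) on the box with $r=C[1+Jt+\ln(1+1/\varepsilon)]$. This proves Eq. (6). ∎

## S4. Proof of Theorem 2

We dress the doublon amplitude in the spirit of Schrieffer and Wolff [19], dividing only by the energy of a single doublon. The remaining terms can be resonant. We control them with a smoothing estimate of Kato's type [20].

**Dressing.** Call an operator attached to site $i$ *simple* if it is a sum of terms $|v\rangle_i\langle n|_iA$. Here $v\in\mathfrak h$, $n\in\{0,1\}$, and $A\in\mathcal A$ is supported near $i$.

On simple operators the on-site terms of $H$ drop out of $\nabla$. Write $\nabla=\nabla_0+\nabla_1$, where $\nabla_0$ uses the hopping terms $b_i^\dagger b_j$ and $\nabla_1$ uses the others. The maps $\nabla_0$, $\Theta$, and $U^{-1}$ preserve simplicity. Define

$$
U\Omega^{(1)}=-\beta,\qquad U\Omega^{(n+1)}=(\nabla_0-\Theta)\,\Omega^{(n)},\qquad\Omega=\sum_{n=1}^{k+1}\Omega^{(n)} .
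$$

Since $|U_\alpha|\ge\Delta$,

$$
\|U^{-1}\phi\|^2\le2|\mathrm{Im}\,G(i\Delta)|/\Delta\le2\zeta/\Delta^2 .
$$

By induction, $\Omega_i^{(n)}$ has a bounded number of terms, each of norm at most $C_n\,a\kappa^{n-1}$. The recursion telescopes to

$$
(D-\Omega)H-\mathsf H(D-\Omega)=-U\Omega^{(k+2)}-\nabla_1\Omega,\qquad\|U_i\Omega_i^{(k+2)}\|\le CJa\kappa^k . \tag{S11}
$$

We need $\nabla_1\Omega^{(1)}$ explicitly. The hopping terms in $\nabla_1$ are $\beta_j$, $\beta_j^\dagger$, and $\Theta_{lj}$.

1. The $\beta_j$ contribute nothing. Both $\beta_j$ and $\Omega_i^{(1)}$ consume two singly occupied sites and produce none. Their bond terms commute when disjoint and multiply to zero when they overlap.

2. Since $\beta_j^\dagger=-\Omega_j^{(1)\dagger}U_j$, the $\beta_j^\dagger$ contribute $-YUD$, where
$$
Y_{ii}=\Omega_i^{(1)}\Omega_i^{(1)\dagger},\qquad Y_{ij}=[\Omega_i^{(1)},\Omega_j^{(1)\dagger}]\quad(j\ne i).
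$$
The matrix $Y$ is Hermitian on $\mathcal T$ and has finite range. It satisfies $\|Y\|\le Ca^2$ and $\|YU\|\le CJa$.

3. The $\Theta_{lj}$ contribute an operator $Z$. It consists of the products $\Omega_i^{(1)}\Theta_{lj}$ in which the bond term of $\Omega_i^{(1)}$ contains $j$ but not $l$. Each has norm $O(Ja)$. Each carries $\langle\phi|_j$ on the right and $|\phi\rangle_l$, with $l\ne i$, on the left.

Now choose

$$
\Xi=D-\Omega-\tfrac12YD .
$$

We have $YDH-\mathsf HYD=[Y,\mathsf H]D+Y\beta$. The on-site terms of $\bigoplus_iH^{(i)}$ drop out of this commutator, because $Y_{ij}U_i=U_jY_{ij}=0$ for $i\ne j$ and $Y_{ij}$ commutes with the other $U_l$. The expression therefore equals $[Y,U]D$ plus local terms of norm $O(Ja^2)$. Combining it with Eq. (S11),

$$
R=\tfrac12(YU+UY)D-Z-\sum_{n=2}^{k+1}\nabla_1\Omega^{(n)}+O\big(Ja(a+\kappa^k)\big), \tag{S12}
$$

where the last term is a bound on each component.

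**Differential inequality.** Let

$$
u^2=N^{-1}\|\Xi\psi\|^2,\qquad x^2=N^{-1}\sum_i\|\langle\phi|_i\psi\|^2 .
$$

Then $u(0)\le Ca$ and $|u-\sqrt{n_D}|\le Ca$. The operator $\Xi_i$ never creates a doublon, or changes its channel, on a site $l\ne i$. Hence $\|\langle\phi|_l\Xi_i\psi\|\le C\|\langle\phi|_l\psi\|$.

Insert Eq. (S12) into Eq. (S6) and divide by $N$. The four terms contribute as follows.

- The operator $YU+UY$ is Hermitian, so $D$ may be replaced by $D-\Xi$ in the first term. It contributes at most $CJa^2u$.
- By the Cauchy–Schwarz inequality, $Z$ contributes at most $CJax^2$.
- Each term of $\nabla_1\Omega^{(n)}$ has $\langle\phi|_l$ on the right, or $|\phi\rangle_l$ with $l\ne i$ on the left. This holds because $\mathcal A$ acts on $\mathfrak h$ by scalars. The terms with $n\ge2$ contribute at most $CJa\kappa x$.
- The last term contributes at most $CJa(a+\kappa^k)u$.

Therefore

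$$
\Big|\frac{du^2}{dt}\Big|\le CJa\,\big[(a+\kappa^k)\,u+\kappa x+x^2\big]. \tag{S13}
$$

**Smoothing.** Let $I=[s_0,s_0+1/\Delta]$, and let $V$ be the operator $F\mapsto\int_{s_0}^sK(s-r)F(r)\,dr$ on $L^2(I)$. The Fourier transform of $1_{s>0}K(s)e^{-\Delta s}$ is $iG(E+i\Delta)$. The exponential weight varies by a factor $e$ on $I$. Plancherel's theorem gives $\|V\|\le e\zeta/\Delta$.

Let $M$ be the map $\xi\mapsto\langle\phi|e^{-iU(s-s_0)}\xi$ into $L^2(I)$. Then $MM^\dagger=V+V^\dagger$, so $\|M\|^2\le2e\zeta/\Delta$. Equation (S5) and $\|F_i\|\le CJ$ now give

$$
\Delta\int_Ix^2\,ds\le C\big[\zeta\,n_D(s_0)+\zeta^2\kappa^2\big]\le C\zeta\,\big[u(s_0)^2+a^2\big]. \tag{S14}
$$

**Iteration.** Put $v_m^2=a^2+\max_{s\le m/\Delta}u(s)^2$. Integrate Eq. (S13) over one interval, using Eq. (S14) and $\kappa\sqrt\zeta=a$:

$$
v_{m+1}^2\le v_m^2+C\kappa a\,\big[a+\kappa^k+\zeta v_m\big]\,v_{m+1}.
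$$

Dividing by $v_{m+1}\ge v_m$ gives

$$
v_{m+1}\le(1+C\kappa a\zeta)\,v_m+C\kappa a(a+\kappa^k).
$$

Since $v_0\le Ca$, it follows that

$$
v_m\le Ca\,[1+m\kappa(a+\kappa^k)]\,e^{Cm\kappa a\zeta}.
$$

For $m=\lceil\Delta t\rceil$ we have $m\kappa\le Jt+1$ and $\sqrt{n_D(t)}\le Cv_m$. This proves Eq. (9). ∎

## S5. The dissipative model

**Equivalence to a Lindblad equation.** Expand $\langle A(t)\rangle$ in powers of $J$ on a finite lattice. The series converges uniformly, and each term factorizes over sites. On a given site the channels enter in only three ways:

- A doublon created at time $r$ and removed at time $s$ in the ket gives $K(s-r)$.
- The same process in the bra gives the complex conjugate.
- A doublon still present at time $t$, created at $r$ in the ket and at $s$ in the bra, gives $K(s-r)$.

This proves the continuity in $K$ used in Sec. S2.

Now consider site states $|0\rangle,|1\rangle,|2\rangle,|\mathrm X\rangle$, with $c=b+\sqrt2|1\rangle\langle2|$, no on-site energy, and jump operator $\sqrt{2\gamma}|\mathrm X\rangle\langle2|$. In the first two cases no jump can occur, since $|\mathrm X\rangle$ is inert. The factor is $e^{-\gamma(s-r)}$.

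In the third case the coherence decays between $r$ and $s$. Afterward the total population of $|2\rangle$ and $|\mathrm X\rangle$ is conserved, and $A$ does not distinguish them. The factor is $e^{-\gamma|s-r|}$. The Lindblad equation thus agrees term by term with Eq. (5) for $K=K_\gamma$.

**Loss by the Zeno time.** Take periodic boundaries and the unit-filled Mott state. For $K=K_\gamma$, Eq. (S5) gives $\|y_i\|\le CJ/\gamma$. The part of $F_i$ that comes from $\Theta$ is therefore $O(J^2/\gamma)$. The part that comes from $\beta_i$ has time derivative $O(J^2)$. Inserting both into Eq. (S5),

$$
\|y_i(t)\|=\|\beta_i\psi(t)\|/\gamma+O\big(J^2/\gamma^2+Je^{-\gamma t}/\gamma\big).
$$

Equation (S4) and $\dot y_i=-\gamma y_i-iF_i$ also give

$$
\langle D_i(t)\rangle=\|y_i(t)\|^2+2\gamma\int_0^t\|y_i\|^2ds .
$$

Let $\Pi_i$ project onto single occupancy of site $i$ and all its neighbors. Its range is an eigenspace of $\beta_i^\dagger\beta_i$ with eigenvalue $4dJ^2$. Hence $\|\beta_i\psi\|^2\ge4dJ^2\langle\Pi_i\rangle$. At unit filling there are as many holes as doublons, so

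$$
N^{-1}\sum_i\langle\Pi_i\rangle\ge1-2(2d+1)\,n_D .
$$

Suppose that $n_D\le1/(8d+4)$ throughout $[0,t_Z]$. Then the average of $\langle\Pi_i\rangle$ is at least $1/2$, and the formulas above give $n_D(t_Z)\ge4d-O(J/\gamma)$. This is impossible for small $J/\gamma$. The dissipative model therefore reaches $n_D>1/(8d+4)$ by the time $t_Z$. ∎
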